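\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

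\begin{document}

\title{Intersection theory and Chern classes\\ on excellent normal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Wahl's conjecture, in all ranks, for every excellent normal surface singularity, in particular in mixed characteristic. We deduce that reflexive sheaves on any excellent normal scheme have a unique multiplicative Chern character, with values in the Chow groups of codimension at most two, that satisfies Riemann--Roch with an error linear in the rank. We also show that Mumford's intersection multiplicities have no analogue on normal threefolds. As an application we obtain Bogomolov's inequality on normal arithmetic surfaces.
\end{abstract}

\section*{Introduction}

In \cite{Mu} Mumford showed how to intersect Weil divisors on a normal surface. The corresponding problem for Chern classes was taken up by Wahl \cite{Wa}. He attached a local second Chern number to a rank $2$ bundle on a resolution of a complex surface singularity, and conjectured that it governs the local Euler characteristics of symmetric powers. Langer defined these numbers in all ranks and over all algebraically closed fields \cite{La0,LaI}, and he recently proved Wahl's conjecture in that setting \cite{LaII}.

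Langer's proof has two branches. One uses semistability on the exceptional curves and requires residue characteristic zero. The other uses the Frobenius endomorphism of the singularity. Neither applies to a singular point of an arithmetic surface. Moreover, in higher dimensions the products of Weil divisors in \cite[Appendix A]{En} and \cite{LaI}, and the Chern classes in \cite{LaI,LaII}, are multilinear forms on the Picard group rather than classes of cycles.

Our goal is to determine the full range of this theory. We show that up to codimension two it exists in the Chow groups of every excellent normal scheme, and that it cannot be continued to codimension three.

Let $A$ be an excellent henselian normal local domain of dimension $2$, let $U$ be its punctured spectrum and let $f:Y\to\Spec A$ be a resolution. For a rank $r$ vector bundle $\cF$ on $Y$, let $c_1(f,\cF)$ be the exceptional $\QQ$-divisor numerically equivalent to $\det\cF$, and let $K$ be the numerical canonical divisor. Following Wahl and Langer, put
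\begin{align}
\chi(f,\cF)&=\ell\bigl(H^0(U,\cF)/H^0(Y,\cF)\bigr)+\ell\bigl(H^1(Y,\cF)\bigr),\notag\\
c_2(f,\cF)&=\inf\frac{\sum_{i<j}L_i.L_j}{\deg\pi}.\label{wahl}
\end{align}
Here $\pi$ runs through regular alterations of $Y$, and $L_1,\dots,L_r$ are the relative first Chern classes of the quotients of a full flag of subbundles of $\pi^*\cF$. Set $\ch_2=\frac12c_1^2-c_2$, $\Delta=c_1^2-2r\ch_2$ and
\begin{equation}\label{def-a}
a(f,\cF)=\chi(f,\cF)-r\chi(f,\cO_Y)+\ch_2(f,\cF)-\tfrac12c_1(f,\cF).K .
\end{equation}

\begin{Theorem}\label{main1}
There is a constant $C_A$ such that for all vector bundles $\cF,\cG$ of ranks $r,s$ on $Y$ the following hold.
\begin{enumerate}
\item $|a(f,\cF)|\le C_Ar$.
\item $\ch_2(f,\cdot)$ is additive on direct sums, and
\[
\ch_2(f,\cF\otimes\cG)=s\ch_2(f,\cF)+r\ch_2(f,\cG)+c_1(f,\cF).c_1(f,\cG).
\]
\item $\displaystyle\chi(f,\Sym^m\cF)=-\frac{m^{r+1}}{(r+1)!}\bigl(c_1(f,\cF)^2-c_2(f,\cF)\bigr)+O(m^r)$.
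\end{enumerate}
\end{Theorem}

For closed points of surfaces over an algebraically closed field this is the main result of \cite{LaII}. Here $A$ need not contain a field and its residue field is arbitrary. So the theorem applies at every codimension two point of an excellent normal scheme $X$, and this leads to a global theory.

Let $G(X)$ be the Grothendieck group of coherent sheaves on $X$ modulo sheaves supported in codimension $\ge3$. The Chow group $\CH^2(X)$ embeds into $G(X)$, and Mumford's multiplicities make $\RR\oplus\Cl(X)_\RR\oplus\CH^2(X)_\RR$ a graded ring (see Subsection~\ref{products}).

\begin{Theorem}\label{main2}
Let $X$ be an excellent normal integral scheme. There is a unique way of assigning a class $\ch_2(\cE)\in\CH^2(X)_\RR$ to every reflexive sheaf $\cE$ so that the following two conditions hold.
\begin{enumerate}
\item The character $\ch=\rk+c_1+\ch_2$ satisfies $\ch(\cE\hat\otimes\cF)=\ch(\cE)\ch(\cF)$ and $\ch(\cO_X(D))=1+D+\frac12D^2$.
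\item There are a homomorphism $\theta:\Cl(X)\to G(X)_\RR$, a finite set $\Sigma$ of codimension two points and a constant $C_X$ such that for every $\cE$ of rank $r$
\[
[\cE]=r[\cO_X]+\theta(c_1(\cE))+\ch_2(\cE)+\sum_{x\in\Sigma}a(x,\cE)[x],
\qquad |a(x,\cE)|\le C_Xr .
\]
\end{enumerate}
This character is additive on direct sums, agrees with the usual one on vector bundles, and commutes with reflexive pullback by finite surjective morphisms of normal schemes.
\end{Theorem}

The usual formulas hold for duals, symmetric powers and all other tensor constructions (Proposition~\ref{global-rep}). On a projective variety these classes lift Langer's multilinear forms to real cycle classes (Corollary~\ref{asymptotic}).

Langer showed in \cite[Appendix]{LaII} that in degree three asymptotic Riemann--Roch contradicts duality. This leaves room for a theory that gives up Riemann--Roch but keeps the other features of Mumford's construction. We show that there is no such theory, already for divisors.

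\begin{Theorem}\label{main3}
On isolated normal threefold singularities there is no symmetric trilinear intersection multiplicity of Weil divisors that has the usual value when one divisor is principal and is multiplied by the degree under finite pullback.
\end{Theorem}

The precise statement is Theorem~\ref{nogo}. Finally, Theorem~\ref{main1} allows us to define the arithmetic discriminant $\widehat\Delta$ of a hermitian reflexive sheaf on a normal arithmetic surface, and to extend the inequality known on regular surfaces \cite{Mo}.

\begin{Theorem}\label{main4}
Let $\overline\cE$ be a hermitian reflexive sheaf on a normal projective arithmetic surface. If $\cE$ is semistable on the generic fibre, then $\widehat\Delta(\overline\cE)\ge0$.
\end{Theorem}

The proof of Theorem~\ref{main1} is the same in all characteristics and does not use the theorems of \cite{LaII}. We borrow from \cite[Section 1.2]{LaII} the idea of minimizing $\chi(f,\cF)$ over all extensions of a bundle on $U$. It shows that a normalized Euler characteristic is additive on tensor products up to an error independent of the ranks. Tate's construction of canonical heights then yields an exactly multiplicative character.

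The main difficulty is to identify this character with the infimum~\eqref{wahl}. For this we prove that every reflexive $A$-module becomes almost free over finite extensions of $A$. The required sections arise as linear factors of resultants. For graded rings over a field, a related almost splitting phenomenon was found by Brenner and St\"abler \cite{BS}.

Section~1 contains the limit construction, and Section~2 proves almost freeness and Theorem~\ref{main1}. Theorem~\ref{main2} is proved in Section~3. Section~4 gives the applications, and the appendix treats threefolds.

\subsection*{Notation}

Schemes are noetherian, separated and excellent, and normal schemes are integral. Reflexive sheaves are coherent and nonzero. We write $\Sym^{[m]}$, $\hat\otimes$, $\det$ and $\pi^{[*]}$ for the reflexive hulls of the usual operations.

\section{Relative Chern characters from tensor powers}

In Sections 1 and 2 we keep $A$, $U$ and $f:Y\to\Spec A$ as in the introduction. We may assume that $f$ is not an isomorphism, and we denote by $E$ its reduced exceptional divisor. For the existence of resolutions, intersection numbers on $Y$ and negative definiteness of $E$ we refer to \cite{Li1,Li2}. Lengths and degrees are measured over $A$. The exceptional $\QQ$-divisor $K$ is characterized by $\chi(\cO_D)=-\frac12D.(D+K)$ for effective exceptional $D$. We often omit $f$ from the notation for Chern classes.

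An \emph{alteration} is a proper, surjective, generically finite morphism $\pi:Y'\to Y$ with $Y'$ regular and integral. The normalization $B$ of $A$ in the function field of $Y'$ is again an excellent henselian local domain, and $g:Y'\to\Spec B$ is a resolution. On $Y'$ we still measure lengths over $A$, so that $\pi^*$ multiplies intersection numbers by $\deg\pi$.

\subsection{The relative Euler characteristic}

\begin{Lemma}\label{euler}
\begin{enumerate}
\item If $\cF'\subset\cF$ are vector bundles that agree over $U$, then $\chi(f,\cF')=\chi(f,\cF)+\chi(\cF/\cF')$.
\item For an exact sequence $0\to\cF'\to\cF\to\cF''\to0$ of vector bundles, $\chi(f,\cF')+\chi(f,\cF'')-\chi(f,\cF)$ is the length of the cokernel of $H^0(U,\cF)\to H^0(U,\cF'')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $H^2$ vanishes on $Y$, (1) follows by counting lengths in the cohomology sequence. In (2) let $I\subset J$ be the images of $H^0(Y,\cF)$ and $H^0(U,\cF)$ in $H^0(U,\cF'')$. The snake lemma and the cohomology sequence give
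\[
\chi(f,\cF)=\chi(f,\cF')+\ell(J/I)-\ell\bigl(H^0(Y,\cF'')/I\bigr)+\ell\bigl(H^1(Y,\cF'')\bigr).
\]
The last three terms add up to $\chi(f,\cF'')-\ell(H^0(U,\cF'')/J)$.
\end{proof}

\subsection{Bounded extensions}

\begin{Definition}
Let $Z$ be an effective exceptional divisor. A vector bundle $\cF$ on $Y$ is \emph{$Z$-bounded} if $\cF(-Z)$ and $\cF^*(-Z)$ are globally generated.
\end{Definition}

\begin{Proposition}\label{bounded}
There is a divisor $Z$ such that every vector bundle on $U$, of any rank, has a $Z$-bounded extension to $Y$.
\end{Proposition}

\begin{proof}
As in \cite{LaII}, choose a locally free extension $\cF$ with $\chi(f,\cF)$ minimal. Let $C$ be a component of $E$ and $\cN$ a line bundle on $C$. Recall that the kernel of a surjection from a vector bundle on $Y$ onto a torsion free $\cO_C$-module is locally free.

If $\cF|_C\to\cN$ is nonzero with image $\cQ$, then minimality and Lemma~\ref{euler}(1) give $0\le\chi(\cQ)\le\chi(\cN)$. If $\cF^*|_C\to\cN$ is nonzero, let $\mathcal S$ be the saturation of $\cN^{-1}(C)$ in $\cF(C)|_C$. Its preimage $\cF''\subset\cF(C)$ is locally free and $\cF''/\cF=\mathcal S$, so $\chi(\cN^{-1}(C))\le\chi(\mathcal S)\le0$. Hence there is a constant $c$, depending only on $Y$, such that for $\cG=\cF$ and for $\cG=\cF^*$
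\begin{equation}\label{nohom}
\operatorname{Hom}(\cG|_C,\cN)=0\quad\text{if }\deg\cN<-c.
\end{equation}

Choose an effective exceptional $Z_0$ such that $\cL=\cO_Y(-Z_0)$ is very ample and $\cL.C\ge c+K.C$ for all $C$. We claim that $H^1(Y,\cG\otimes\cL)=0$. To see this we may complete $A$, so that $Y$ has an invertible dualizing sheaf $\omega$. If the claim fails, then formal functions and duality give a nonzero map
\[
\cG\otimes\cL\to\omega(D)|_D
\]
for some effective exceptional $D$. Take $D$ minimal. Since $D^2<0$, some component $C$ of $D$ has $D.C<0$. The kernel of $\omega(D)|_D\to\omega(D)|_C$ is $\omega(D-C)|_{D-C}$, so by minimality we obtain a nonzero map $\cG|_C\to(\omega(D)\otimes\cL^{-1})|_C$. This contradicts \eqref{nohom}.

Thus $\cG\otimes\cL^2$ is $0$-regular in the sense of Castelnuovo--Mumford, and hence globally generated. Take $Z=2Z_0$.
\end{proof}

\begin{Lemma}\label{size}
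For fixed $Z$, the quantities $\chi(f,\cF)/\rk\cF$ and $c_1(\cF)/\rk\cF$ are bounded on the class of all $Z$-bounded bundles.
\end{Lemma}

\begin{proof}
Put $r=\rk\cF$ and let $t$ be the number of components $C$ of $E$. Global generation gives $|c_1(\cF).C|\le-rZ.C$.

Choose $rt$ sections generating $\cF(-Z)$ at the generic points of $E$. The cokernel of the resulting map $\cO_Y(Z)^{rt}\to\cF$ has support finite over $A$. So $H^1(Y,\cF)$ is a quotient of $H^1(Y,\cO_Y(Z))^{rt}$.

A section of $\cF$ over $U$ pairs with every global section of $\cF^*(-Z)$ to an element of $H^0(U,\cO_U)=A$. Hence it is a global section of $\cF(Z)$, and $H^0(U,\cF)/H^0(Y,\cF)$ embeds into $H^0(\cF(Z)|_Z)$. Finally, $rt$ sections generating $\cF^*(-Z)$ at the generic points of $E$ embed $\cF(Z)|_Z$ into $\cO_Z^{rt}$, because $Z$ has no embedded points.
\end{proof}

\subsection{The limit construction}

For a vector bundle $\cF$ of rank $r$ put
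\[
h(\cF)=-\frac{\chi(f,\cF)}r+\frac{c_1(\cF).K}{2r}-\frac{c_1(\cF)^2}{2r^2}.
\]

\begin{Lemma}\label{quasi}
The number $\delta(\cF,\cG)=h(\cF\otimes\cG)-h(\cF)-h(\cG)$ depends only on $\cF|_U$ and $\cG|_U$, and it is bounded by a constant depending only on $Y$. Moreover, $h(\cF(D))=h(\cF)$ for every exceptional divisor $D$.
\end{Lemma}

\begin{proof}
With $s=\rk\cG$ we have
\begin{equation}\label{delta}
rs\,\delta(\cF,\cG)=-\chi(f,\cF\otimes\cG)+s\chi(f,\cF)+r\chi(f,\cG)-c_1(\cF).c_1(\cG).
\end{equation}
Let $\cF'\subset\cF$ be a vector bundle with $\cQ=\cF/\cF'$ supported on $E$. The cycle of $\cQ$ is $[\cQ]=c_1(\cF)-c_1(\cF')$. Replacing $\cF$ by $\cF'$ changes \eqref{delta} by
\[
-\chi(\cQ\otimes\cG)+s\chi(\cQ)+[\cQ].c_1(\cG),
\]
which vanishes by Riemann--Roch on curves. Any two extensions of $\cF|_U$ contain a common one, so the first assertion follows.

We may therefore assume that $\cF$ and $\cG$ are $Z$-bounded, with $Z$ as in Proposition~\ref{bounded}. Then $\cF\otimes\cG$ is $2Z$-bounded, and Lemma~\ref{size} bounds $\delta(\cF,\cG)$.

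For effective $D$, Lemma~\ref{euler}(1) and the definition of $K$ give $h(\cO_Y(-D))=h(\cO_Y)$. Since $\delta(\cF,\cO_Y(-D))=\delta(\cF,\cO_Y)$, we get $h(\cF(-D))=h(\cF)$. Every exceptional divisor is a difference of effective ones.
\end{proof}

By the lemma the limit
\[
\hat h(\cF)=\lim_{n\to\infty}\frac{h(\cF^{\otimes n})}n
=h(\cF)+\lim_{n\to\infty}\frac1n\sum_{i=1}^{n-1}\delta(\cF,\cF^{\otimes i})
\]
exists and is additive on tensor products. The difference $\hat h(\cF)-h(\cF)$ is uniformly bounded and depends only on $\cF|_U$. We now \emph{define}
\[
\ch_2(f,\cF)=r\hat h(\cF)+\frac{c_1(\cF)^2}{2r}.
\]
Until Theorem~\ref{infimum} shows that the two definitions agree, the symbols $\ch_2$, $c_2$, $\Delta$ and $a$ refer to this definition and not to \eqref{wahl}.

\begin{Proposition}\label{tate}
\begin{enumerate}
\item The tensor formula of Theorem~\ref{main1} holds, and $\ch_2(\cL)=\frac12c_1(\cL)^2$ for line bundles.
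\item $a(f,\cF)$ depends only on $\cF|_U$, and $|a(f,\cF)|\le C_Ar$.
\item $\Delta(\cF)\ge0$. In particular, $\ch_2(\cF)\le0$.
\item If $0\to\cF'\to\cF\to\cF''\to0$ is an exact sequence of vector bundles, then $\ch_2(\cF)\ge\ch_2(\cF')+\ch_2(\cF'')$, with equality if it splits.
\item $\ch_2(\pi^*\cF)=\deg\pi\cdot\ch_2(\cF)$ for every alteration $\pi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The tensor formula is a restatement of the additivity of $\hat h$. Each power of a line bundle $\cL$ differs from a $Z$-bounded line bundle by an exceptional divisor. So $h(\cL^n)$ is bounded and $\hat h(\cL)=0$. This proves (1). Assertion (2) follows from $a(f,\cF)=r\bigl(\hat h(\cF)-h(\cF)-\chi(f,\cO_Y)\bigr)$.

For $n$ such that $nc_1(\cF)/r$ is integral, put $\cV_n=\cF^{\otimes n}(-nc_1(\cF)/r)$. Then $c_1(\cV_n)=0$, and Lemma~\ref{quasi} gives
\begin{equation}\label{limit}
\frac{\Delta(\cF)}{2r^2}=-\hat h(\cF)=\lim_n\frac{\chi(f,\cV_n)}{nr^n}.
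\end{equation}
This proves (3), as $c_1(\cF)^2\le0$.

In (4) the bundle $\cF^{\otimes n}$ has a filtration whose quotients $\mathcal W$ are the tensor words of length $n$ in $\cF'$ and $\cF''$. By (2) and Lemma~\ref{euler}(2),
\[
\ch_2(\cF^{\otimes n})-\sum_{\mathcal W}\ch_2(\mathcal W)\ge-2C_Ar^n,
\]
and in the split case the left side is also at most $2C_Ar^n$. By (1) the left side equals $nr^{n-1}\bigl(\ch_2(\cF)-\ch_2(\cF')-\ch_2(\cF'')\bigr)$. Let $n\to\infty$.

In (5) put $\cA=(\pi_*\cO_{Y'})^{**}$, a vector bundle of rank $\deg\pi$. The sheaves $\cA/\pi_*\cO_{Y'}$ and $R^1\pi_*\cO_{Y'}$ have finite length. The projection formula and the bound on \eqref{delta} give
\[
\chi(g,\pi^*\cV_n)=\chi(f,\cV_n\otimes\cA)+O(r^n)=\deg\pi\cdot\chi(f,\cV_n)+O(r^n).
\]
Now use \eqref{limit} and $c_1(\pi^*\cF)=\pi^*c_1(\cF)$.
\end{proof}

\subsection{The defect of a filtration}

A birational alteration satisfies $R\pi_*\cO_{Y'}=\cO_Y$, so it changes no term of \eqref{def-a}. Hence $a(f,\cF)$ depends only on the reflexive module $M=H^0(U,\cF)$, and we denote it by $a(M)$. It is additive on direct sums and vanishes on free modules.

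The \emph{defect} of a filtration $\cF_\bullet$ of $\cF$ by subbundles, with quotients $\cG_i$, is
\[
e(\cF_\bullet)=\ch_2(\cF)-\sum_i\ch_2(\cG_i)\ge0 .
\]
Put $M_i=H^0(U,\cF_i)$ and $N_i=M_i/M_{i-1}$. By Lemma~\ref{euler}(2),
\begin{equation}\label{defect}
e(\cF_\bullet)=a(M)-\sum_ia(N_i^{**})+\sum_i\ell(N_i^{**}/N_i).
\end{equation}
So \emph{the defect depends only on the filtered module $M_\bullet$}. Every filtration of $M$ by saturated submodules arises in this way after blowing up $Y$, as one sees by resolving the corresponding rational section of the flag bundle of $\cF$. Alterations multiply the defect by their degree.

\section{An approximate splitting principle}

Fix an algebraic closure $\Omega$ of $\Frac A$. An \emph{extension} of $A$ means its normalization $B$ in a finite subextension of $\Omega$. For a reflexive module $N$ we put $N_B=(N\otimes B)^{**}$ and $N_\Omega=N\otimes\Omega$. In the next two subsections we fix a component $C$ of $E$ and a valuation $v:\Omega^\times\to\QQ$ extending $\operatorname{ord}_C$. Its valuation ring $V$ contains all extensions of $A$.

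\subsection{Modules of rank one}

Let $N$ be a rank one reflexive module over an extension $B$, let $g:Y'\to\Spec B$ be a resolution, and let $\cL$ be a line bundle on $Y'$ extending $N$. For a nonzero rational section $\sigma$ of $N$, Mumford's pullback of $\dv\sigma$ is $\dv_\cL\sigma-c_1(\cL)$. We set
\[
v(\sigma)=v\bigl(\dv_\cL\sigma-c_1(\cL)\bigr),
\]
where $v$ of a $\QQ$-divisor is computed from local equations at the centre of $v$.

Mumford's pullback is linear, preserves effectivity and commutes with alterations. So $v$ is well defined on $N_\Omega$, satisfies $v(c\sigma)=v(c)+v(\sigma)$ for $c\in\Omega$, and is additive on tensor products. It is nonnegative on $N_{B'}$ for every extension $B'\supset B$.

\begin{Lemma}\label{rank-one}
The infimum of $v$ on $\bigcup_{B'}N_{B'}$ is zero.
\end{Lemma}

\begin{proof}
Apply Proposition~\ref{bounded} on $Y'$, and let $\cL_n$ be a $Z$-bounded extension of $(N^{\otimes n})^{**}$. Some element $\tau$ of this module generates $\cL_n(-Z)$ at the centre of $v$. Then $v(\tau)=v(Z-c_1(\cL_n))$ is bounded independently of $n$. An element $\sigma\in N_\Omega$ with $\sigma^n=\tau$ has an effective divisor, so it lies in some $N_{B'}$, and $v(\sigma)=v(\tau)/n$.
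\end{proof}

\subsection{Reflexive modules are almost free}

\begin{Theorem}\label{almost-free}
Let $M$ be a reflexive $A$-module of rank $r$. For every $\varepsilon>0$ there are an extension $B$ and $m_1,\dots,m_r\in M_B$ with $v(m_1\wedge\dots\wedge m_r)<\varepsilon$.
\end{Theorem}

By Lemma~\ref{rank-one} we may assume $r\ge2$. It is convenient to prove the theorem for $M^*$. Put $R_n=\Sym^{[n]}M$ and regard its elements as polynomial functions on $M^*_\Omega$.

For a reflexive $A$-module $N$, let $\Lambda(N)\subset N_\Omega$ be the $V$-lattice generated by $N$. Let $Z$ be as in Proposition~\ref{bounded} and let $t$ be an equation of $2Z$ at the generic point of $C$. If $\cF$ is a $Z$-bounded extension of $N$, then $\Lambda(N)\supset\cF(-Z)\otimes V$ and $\Lambda(N^*)\supset\cF^*(-Z)\otimes V$. Writing ${}^\vee$ for the dual lattice, we obtain
\begin{equation}\label{selfdual}
t\,\Lambda(N^*)^\vee\subset\Lambda(N)\qquad\text{for all }N.
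\end{equation}
For a lattice $\Lambda\subset N_\Omega$, let $v(\Lambda)$ be the value of $v$ on the wedge product of a basis. This number decreases as the lattice grows, and $v(\Lambda^\vee)=-v(\Lambda)$. Since $\Lambda(N^*)$ has a basis in $N^*$, we have $v(\Lambda(N^*))\ge0$. So \eqref{selfdual} implies
\begin{equation}\label{volume}
v(\Lambda(N))\le v(t)\rk N .
\end{equation}

\begin{Lemma}\label{basis}
For every $\varepsilon>0$ there are a basis $x_1,\dots,x_r$ of $M_\Omega$ and an integer $n\ge1$ such that $v(x_1\wedge\dots\wedge x_r)<\varepsilon$ and $x_i^n\in\Lambda(R_n)$ for all $i$.
\end{Lemma}

\begin{proof}
Fix $k\ge1$ and $u\in\Omega^\times$ with $v(u)>0$. Consider
\[
P=\{\xi\in M^*_\Omega:\ s(\xi)\in V\text{ for all }s\in R_j,\ j\le k\}.
\]
Since $M^*\subset P\subset\Lambda(M)^\vee$, the infimum of $v(\xi_1\wedge\dots\wedge\xi_r)$ over $P^r$ is finite. Choose $\xi_1,\dots,\xi_r\in P$ attaining it up to $v(u)$, and let $z_1,\dots,z_r\in M_\Omega$ be the dual basis. We show that $x_i=u^2z_i$ has the required properties if $k$ is large and $v(u)$ is small.

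\emph{The determinant.} Let $s=\sum_\alpha s_\alpha z^\alpha\in R_k$. Comultiplication maps $s$ to an element of $(R_{\alpha_1}\otimes\dots\otimes R_{\alpha_r})^{**}$, and $s_\alpha$ is the pairing of this element with the tensor product of the evaluations at $\xi_1,\dots,\xi_r$. By \eqref{selfdual}, evaluation at $\xi_i$ lies in $\Lambda(R_{\alpha_i})^\vee\subset t^{-1}\Lambda(R_{\alpha_i}^*)$. Hence $s_\alpha\in t^{-r}V$, that is,
\[
\Lambda(R_k)\subset t^{-r}\bigoplus_{|\alpha|=k}Vz^\alpha .
\]
Let $r_k=\rk R_k$. The wedge product of the monomials $z^\alpha$ is $\pm(z_1\wedge\dots\wedge z_r)^{kr_k/r}$. So \eqref{volume} gives
\[
\frac{kr_k}r\,v(z_1\wedge\dots\wedge z_r)-rr_kv(t)\le v(\Lambda(R_k))\le r_kv(t).
\]
Therefore $v(x_1\wedge\dots\wedge x_r)\le r(r+1)v(t)/k+2rv(u)$.

\emph{The powers.} Let $S\subset\Sym M_\Omega$ be the graded $V$-algebra generated by $R_1,\dots,R_k$. It is finitely generated, it spans $\Sym M_\Omega$ over $\Omega$, and $S_n\subset\Lambda(R_n)$. By Cramer's rule and the choice of the $\xi_j$, the linear form $z=uz_i$ maps $P$ into $V$.

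We claim that $z$ is integral over $S$. Otherwise some valuation ring $W$ of $\Frac S$ contains $S$ but not $z$. Then $W$ does not contain $\Omega$, so $W\cap\Omega=V$, as $V$ has rank one. Thus over a valued extension of $\Omega$ there is a point at which the generators of $S$ are integral and $z$ is not. By Robinson's theorem \cite{Ro}, an algebraically closed nontrivially valued field is existentially closed in every valued extension. So such a point exists over $\Omega$. It lies in $P$, a contradiction.

Hence $z$ satisfies a homogeneous monic equation over $S$, of degree $n_0$ say. Choose $0\ne b\in V$ with $bz^j\in S_j$ for $j<n_0$. Then $bz^n\in S_n$ for all $n$, and so $x_i^n=u^nz^n\in\Lambda(R_n)$ once $nv(u)\ge v(b)$.
\end{proof}

\begin{Lemma}\label{resultant}
Let $x_1,\dots,x_{r-1},y\in M_\Omega$. Assume that $x_i^n\in\Lambda(R_n)$ for all $i$, and that $\xi(y)\in V$ for all extensions $B$ and all $\xi\in(M^*)_B$. Then $v(x_1\wedge\dots\wedge x_{r-1}\wedge y)\ge0$.
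\end{Lemma}

\begin{proof}
Put $q=n^{r-1}$. For a free module $F$ of rank $r$ over any ring, the resultant is a polynomial map
\[
\operatorname{Res}:(\Sym^nF)^{r-1}\times F\to(\det F)^{\otimes q}.
\]
It commutes with base change, has degree $q$ in the last variable, and satisfies
\[
\operatorname{Res}(x_1^n,\dots,x_{r-1}^n,y)=(x_1\wedge\dots\wedge x_{r-1}\wedge y)^q.
\]
Over an algebraically closed field, $\operatorname{Res}(s_1,\dots,s_{r-1},\cdot)$ is either zero or a product of linear forms, which correspond to the common zeros of the $s_i$ (see \cite{Jo}). It suffices to prove that
\begin{equation}\label{res}
v\bigl(\operatorname{Res}(s_1,\dots,s_{r-1},y)\bigr)\ge0
\end{equation}
for all $s_i\in\Lambda(R_n)$.

Assume first that the $s_i$ are $B$-linear combinations of elements of $R_n$ for some extension $B$, and that $\Phi=\operatorname{Res}(s_1,\dots,s_{r-1},\cdot)\ne0$. After enlarging $B$ we can write $\Phi=\xi_1\cdots\xi_q\otimes\sigma$, where the $\xi_j$ are rational sections of $(M^*)_B$ and $\sigma$ is a rational section of $(\det M_B)^{\otimes q}$. Let $N_j\subset(M^*)_B$ be the saturated rank one submodule determined by $\xi_j$. We compute $\dv\xi_j$ and $v(\xi_j)$ in $N_j$.

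The polynomial $\Phi$ is integral at every height one prime of $B$. By Gauss's lemma $\sum_j\dv\xi_j+\dv\sigma\ge0$, and hence $\sum_jv(\xi_j)+v(\sigma)\ge0$. Given $\eta>0$, Lemma~\ref{rank-one} provides $c\in\Omega^\times$ such that $c\xi_j$ lies in some $(M^*)_{B'}$ and $v(c)+v(\xi_j)<\eta$. By hypothesis $v(c)+v(\xi_j(y))\ge0$. Letting $\eta\to0$ we get $v(\xi_j(y))\ge v(\xi_j)$. This proves \eqref{res} in the case at hand.

In general write each $s_i$ as a combination of fixed generators of $R_n$. The resultant becomes a polynomial in the coefficients, and it has nonnegative valuation whenever they lie in $A^+=\bigcup B$. The image of $A^+$ in the residue field of $V$ is infinite, since every monic polynomial over it splits. If some coefficient of our polynomial had negative valuation, then dividing by a coefficient of least valuation and reducing would give a nonzero polynomial vanishing at all points with coordinates in this infinite set. This is impossible, so \eqref{res} holds for coefficients in $V$.
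\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost-free}]
Let $\mu\ge0$ be the infimum of $v(\xi_1\wedge\dots\wedge\xi_r)$ over all $B$ and all $\xi_j\in(M^*)_B$. Fix $u\in\Omega^\times$ with $v(u)=\varepsilon>0$. Choose $\xi_1,\dots,\xi_r$ attaining $\mu$ up to $\varepsilon$, with dual basis $y_1,\dots,y_r$. By Cramer's rule each $uy_j$ satisfies the hypothesis on $y$ in Lemma~\ref{resultant}.

Take $x_1,\dots,x_r$ from Lemma~\ref{basis}, put $\nu=v(x_1\wedge\dots\wedge x_r)<\varepsilon$, and write $y_j=\sum_ic_{ij}x_i$. Lemma~\ref{resultant}, applied to the $x_l$ with $l\ne i$, gives $v(c_{ij})\ge-\varepsilon-\nu$. Consequently
\[
\mu\le-v(y_1\wedge\dots\wedge y_r)\le r(\varepsilon+\nu)-\nu<2r\varepsilon .
\]
Thus $\mu=0$.
\end{proof}

\subsection{Proof of Wahl's conjecture}

\begin{Proposition}\label{splitting}
Let $\cF$ be a vector bundle of rank $r$ on $Y$ and let $\varepsilon>0$. There are an alteration $\pi:Y'\to Y$ and an exact sequence of vector bundles
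\[
0\to\cO_{Y'}^{r-1}\to\cG\to\det\cG\to0
\]
such that $\cG$ agrees with $\pi^*\cF$ over $U$ and $-c_1(\cG)^2\le\varepsilon\deg\pi$.
\end{Proposition}

\begin{proof}
Put $M=H^0(U,\cF)$. Blowing up the Fitting ideal of $M$ and resolving, we may assume that $\cF_0=f^*M/\mathrm{torsion}$ is locally free. Apply Theorem~\ref{almost-free}, with some $\eta>0$, to one valuation over each component of $E$. Let $B$ contain all the resulting extensions, with $\Frac B$ normal of degree $d$ over $\Frac A$. Automorphisms of $B$ over $A$ preserve $M_B$ and permute transitively the valuations over each component. So the conclusion of the theorem holds in $M_B$ for all these valuations.

Choose a resolution $g:Y'\to\Spec B$ with a morphism $\pi:Y'\to Y$ such that $\cG=g^*M_B/\mathrm{torsion}$ is locally free. Put $D=-c_1(\cG)$. For $m_i\in M_B$ the section $m_1\wedge\dots\wedge m_r$ of $\det\cG$ is regular, so $v(D)\le v(m_1\wedge\dots\wedge m_r)$. Thus $v(D)<\eta$ for every valuation $v$ extending some $\operatorname{ord}_C$, and hence $\pi_*D\le\eta dE$.

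Both $\cF_0$ and $\cG$ are globally generated. Since $\pi^*\cF_0\subset\cG$, the divisor $c_1(\cG)-\pi^*c_1(\cF_0)$ is effective. Therefore
\[
-c_1(\cG)^2\le-\pi^*c_1(\cF_0).c_1(\cG)=c_1(\cF_0).\pi_*D\le\eta d\;c_1(\cF_0).E,
\]
which is at most $\varepsilon d$ for small $\eta$.

The closed fibre of $g$ is a curve, so $r-1$ general sections of $\cG$ are linearly independent at all of its points. Such sections exist after a finite \'etale extension of $B$. By properness they are independent on all of $Y'$.
\end{proof}

\begin{Theorem}\label{infimum}
The number $c_2(f,\cF)$ defined in Section~1 equals the infimum \eqref{wahl}.
\end{Theorem}

\begin{proof}
The defect of a full flag in $\pi^*\cF$ is $\sum_{i<j}L_i.L_j-\deg\pi\cdot c_2(\cF)$, and it is nonnegative. Conversely, the bundle $\cG$ of Proposition~\ref{splitting} has a full flag $\cG_\bullet$ with quotients $\cO,\dots,\cO,\det\cG$. By Proposition~\ref{tate}(3),
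\[
e(\cG_\bullet)=\ch_2(\cG)-\tfrac12c_1(\cG)^2\le\tfrac12\varepsilon\deg\pi .
\]
After blowing up $Y'$, this flag induces a full flag of subbundles of $\pi^*\cF$. By \eqref{defect} the two flags have the same defect.
\end{proof}

Let $\rho$ be a representation of the group scheme $\mathrm{GL}_r$ on a finite free $\ZZ$-module, with weights $\lambda$ counted with multiplicity. Write
\[
\sum_\lambda\langle\lambda,x\rangle^2=\alpha_\rho\sum_ix_i^2+\beta_\rho\Bigl(\sum_ix_i\Bigr)^2 .
\]
For $\rho=\Sym^m$ one can take $\alpha_\rho=\binom{m+r}{r+1}$ and $\beta_\rho=\binom{m+r-1}{r+1}$. As in \cite[Section 2.1]{LaII}, we prove the expected formula by passing to extensions on which its failure is small.

\begin{Theorem}\label{rep}
We have $\ch_2(\rho(\cF))=\alpha_\rho\ch_2(\cF)+\frac12\beta_\rho c_1(\cF)^2$.
\end{Theorem}

\begin{proof}
Let $\gamma(\cF)$ be the left side minus the right side. A full flag $\cF_\bullet$ with quotients $\cL_i$ induces a full flag $\rho(\cF)_\bullet$ with quotients $\bigotimes_i\cL_i^{\lambda_i}$, and
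\begin{equation}\label{gamma}
\gamma(\cF)=e(\rho(\cF)_\bullet)-\alpha_\rho e(\cF_\bullet).
\end{equation}
By \eqref{defect} we therefore have $\deg\pi\cdot\gamma(\cF)=\gamma(\cG)$, with $\cG$ as in the preceding proof. Proposition~\ref{tate}(3) gives
\[
0\le e(\rho(\cG)_\bullet)\le-\tfrac12\sum_\lambda\lambda_r^2\,c_1(\cG)^2 .
\]
Together with the bound on $e(\cG_\bullet)$, this shows that $|\gamma(\cF)|$ is at most $\varepsilon$ times a constant depending only on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Assertions (1) and (2) follow from Proposition~\ref{tate} and Theorem~\ref{infimum}. The bundle $\Sym^m\cF$ has rank $O(m^{r-1})$ and first Chern class $O(m^r)$. So (1) gives $\chi(f,\Sym^m\cF)=-\ch_2(\Sym^m\cF)+O(m^r)$, and (3) follows from Theorem~\ref{rep}.
\end{proof}

\section{Chern classes in Chow groups}

In this section $X$ is a normal scheme of any dimension, and $x$ runs through its points of codimension two. A subscript $x$ means that a local invariant is computed over the henselization $\cO_{X,x}^h$, and $a(x,\cE)$ is the invariant $a$ of $\cE\otimes\cO^h_{X,x}$. It vanishes unless $x$ belongs to the finite set $\Sigma$ of singular points of codimension two. We do not need a resolution of $X$.

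\subsection{Products of Weil divisors}\label{products}

\begin{Lemma}
The natural map $\CH^2(X)\to G(X)$ is injective.
\end{Lemma}

\begin{proof}
Let $G^1$ be the Grothendieck group of torsion sheaves modulo sheaves supported in codimension $\ge3$. The localization theorem \cite[\S\S5, 7]{Qu} gives exact sequences
\[
0\to\CH^2(X)\to G^1\to Z^1(X),\qquad K(X)^\times\to G^1\to G(X),
\]
where $Z^1(X)$ is the group of Weil divisors. So an element of the kernel is the boundary of a rational function with zero divisor. By normality this function is a unit, and its boundary vanishes.
\end{proof}

For Weil divisors $D,D'$ without common components put
\[
D.D'=\sum_x(D.D')_x[x],
\]
where $(D.D')_x\in\QQ$ is Mumford's multiplicity. If $D=\dv\varphi$ and $D'$ is prime, this cycle is $\dv(\varphi|_{D'})$. By weak approximation, every divisor class has a representative avoiding finitely many given prime divisors. So we obtain a symmetric bilinear product $\Cl(X)\times\Cl(X)\to\CH^2(X)_\QQ$, which is the usual one when a factor is Cartier.

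For a finite surjective morphism $\pi:X'\to X$ of normal schemes put
\[
\pi^*[x]=\sum_{x'\mapsto x}\frac{[\Frac\cO^h_{X',x'}:\Frac\cO^h_{X,x}]}{[k(x'):k(x)]}\,[x'].
\]
The coefficient of $[x']$ is the factor by which $\pi$ multiplies local intersection numbers and defects, when lengths are measured over $\cO_{X',x'}$. In particular, $\pi^*(D.D')=\pi^*D.\pi^*D'$ as cycles. Taking $D$ principal shows that $\pi^*$ is well defined on $\CH^2(X)_\RR$.

\subsection{Construction of the Chern character}

For a reflexive sheaf $\cE$ put
\[
\kappa(\cE)=[\cE]-\sum_xa(x,\cE)[x]\in G(X)_\RR,
\]
and write $\kappa(D)=\kappa(\cO_X(D))$. Let $\cE_\bullet$ be a filtration by saturated subsheaves, and let $\cG_i$ be the reflexive hulls of its quotients. Then \eqref{defect} says that
\begin{equation}\label{kappa}
\kappa(\cE)=\sum_i\kappa(\cG_i)-\sum_xe_x(\cE_\bullet)[x].
\end{equation}

\begin{Lemma}
The map $\theta(D)=\kappa(D)-\kappa(0)-\frac12D^2$ is a homomorphism $\Cl(X)\to G(X)_\RR$.
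\end{Lemma}

\begin{proof}
We show that for all divisors $H,D,D'$
\begin{equation}\label{second}
\kappa(H)-\kappa(H-D)-\kappa(H-D')+\kappa(H-D-D')=D.D' .
\end{equation}
Let first $D$ and $D'$ be distinct prime divisors. Consider the sequence
\[
0\to\cO_X(H-D-D')\to\cO_X(H-D)\oplus\cO_X(H-D')\to\cO_X(H),
\]
whose last map is surjective in codimension one. By \eqref{kappa}, the left side of \eqref{second} is $\sum e_x[x]$, where $e_x$ is the defect of the resulting filtration of the middle term.

Take a resolution of $\Spec\cO^h_{X,x}$ on which the strict transforms of $D$ and $D'$ are disjoint. The same sequence, formed with strict transforms, is a short exact sequence of vector bundles. If $l,d,d'$ are the relative first Chern classes of the strict transforms of $H,D,D'$, then
\[
e_x=\tfrac12\bigl((l-d)^2+(l-d')^2-l^2-(l-d-d')^2\bigr)=-d.d'=(D.D')_x .
\]

For fixed $D'$, the divisors $D$ satisfying \eqref{second} for all $H$ form a group, and the same holds with $D$ and $D'$ exchanged. So \eqref{second} holds whenever $D$ and $D'$ have no common component. Both sides depend only on divisor classes, so it holds in general.
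\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Define
\[
\ch_2(\cE)=\kappa(\cE)-r[\cO_X]-\theta(c_1(\cE)).
\]
This is additive on direct sums, and (2) follows from Theorem~\ref{main1}(1). Choose a full flag $\cE_\bullet$ of saturated subsheaves, and let $L_i$ be the divisor classes of its quotients. By \eqref{kappa} and additivity of $\theta$,
\begin{equation}\label{flag}
\ch_2(\cE)=\frac12\sum_iL_i^2-\sum_xe_x(\cE_\bullet)[x].
\end{equation}
So $\ch_2(\cE)$ lies in $\CH^2(X)_\RR$, has the required value in rank one, and satisfies $\ch_2(\pi^{[*]}\cE)=\pi^*\ch_2(\cE)$ for finite surjective $\pi$.

Full flags in sheaves $\cE,\cF$ of ranks $r,s$ induce a full flag in $\cE\hat\otimes\cF$. By the local tensor formula its defect at $x$ is $s\,e_x(\cE_\bullet)+r\,e_x(\cF_\bullet)$. Hence \eqref{flag} gives (1).

If $\cE$ is locally free, then all $a(x,\cE)$ vanish, so
\[
c_2(\cE):=\tfrac12c_1(\cE)^2-\ch_2(\cE)=[\det\cE]+(r-1)[\cO_X]-[\cE].
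\]
This expression commutes with pullback to the flag bundle of $\cE$, which is injective on Chow groups. There \eqref{flag} gives the usual class, since a flag of subbundles has no defect.

Finally, let $\ch_2'$ and $\theta'$ also satisfy (1) and (2). The function
\[
\cE\mapsto\frac{(\ch_2-\ch_2')(\cE)+(\theta-\theta')(c_1(\cE))}{\rk\cE}
\]
is additive on reflexive tensor products by (1). By (2) its values lie in a bounded subset of a finite dimensional space. So it vanishes. Sheaves of rank one show that $\theta=\theta'$, and hence $\ch_2=\ch_2'$.
\end{proof}

\begin{Proposition}\label{global-rep}
\begin{enumerate}
\item The reflexive sheaf $\rho(\cE)$ associated with a representation $\rho$ satisfies $\ch_2(\rho(\cE))=\alpha_\rho\ch_2(\cE)+\frac12\beta_\rho c_1(\cE)^2$.
\item Let $0\to\cE'\to\cE\to\cE''$ be an exact sequence of reflexive sheaves whose last map is surjective in codimension one. Then $\ch_2(\cE')+\ch_2(\cE'')-\ch_2(\cE)$ is the class of an effective real cycle. It vanishes if the sequence is split short exact at all points of codimension two.
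\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem~\ref{rep} and \eqref{gamma} we have $e_x(\rho(\cE)_\bullet)=\alpha_\rho e_x(\cE_\bullet)$, so (1) follows from \eqref{flag}. Assertion (2) follows from \eqref{kappa} and Proposition~\ref{tate}(4).
\end{proof}

\section{Applications}

\subsection{Asymptotic Riemann--Roch}

\begin{Corollary}\label{asymptotic}
For a reflexive sheaf $\cE$ of rank $r$ on a normal scheme $X$ we have
\[
[\Sym^{[m]}\cE]=\frac{m^{r+1}}{(r+1)!}\bigl(c_1(\cE)^2-c_2(\cE)\bigr)+O(m^r)
\]
in a finite dimensional subspace of $G(X)_\RR$. If $X$ is projective of dimension $n$ over an algebraically closed field, then Langer's number $\int_Xc_2(\cE)L_1\cdots L_{n-2}$ is the intersection number of the cycle class $c_2(\cE)$ with the line bundles $L_i$.
\end{Corollary}

\begin{proof}
The formula follows from Theorem~\ref{main2}(2) and Proposition~\ref{global-rep}(1). In the projective case the functional $\chi(X,c_1(L_1)\cdots c_1(L_{n-2})\cdot{-})$ factors through $G(X)$, and on $\CH^2(X)$ it is the intersection number. Applying it to the formula, we see that our class $c_1^2-c_2$ gives the number in \cite[Section 3.2]{LaII}. In both theories $c_2$ vanishes in rank one, so the same argument for $\det\cE$ shows that the classes $c_1^2$ give the same numbers as well.
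\end{proof}

\subsection{Bogomolov's inequality on normal arithmetic surfaces}

Let $X$ be a normal scheme of dimension $2$, projective and flat over $\ZZ$. Let $\overline\cE$ be a reflexive sheaf of rank $r$ with a smooth conjugation invariant hermitian metric on $X(\mathbb C)$. Choose a resolution $f:Y\to X$ and a vector bundle $\cF$ on $Y$ that agrees with $\cE$ off the exceptional locus. Using the arithmetic Chern classes of \cite{GS}, put $\widehat\Delta(\overline\cF)=\widehat\deg\,\bigl(2r\,\widehat c_2(\overline\cF)-(r-1)\widehat c_1(\overline\cF)^2\bigr)$ and
\[
\widehat\Delta(\overline\cE)=\widehat\Delta(\overline\cF)-\sum_x\Delta(f_x,\cF)\log\#k(x),
\]
where $f_x$ is the induced resolution of $\Spec\cO^h_{X,x}$.

\begin{Lemma}
The number $\widehat\Delta(\overline\cE)$ is independent of $f$ and $\cF$.
\end{Lemma}

\begin{proof}
Both terms are unchanged by pullback to a higher resolution. So it suffices to compare two extensions $\cF,\cF'$ on the same $Y$, with full flags of subbundles that agree off the exceptional locus. Their quotients $\cL_i$ and $\cL_i'$ differ by exceptional divisors, and the Bott--Chern terms of the two flags coincide. Hence the arithmetic degrees of $\widehat{\ch}_2(\overline\cF)$ and $\widehat{\ch}_2(\overline{\cF'})$ differ by
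\[
\frac12\sum_x\sum_i\bigl(c_1(f_x,\cL_i)^2-c_1(f_x,\cL_i')^2\bigr)\log\#k(x).
\]
The two flags have the same local defects, so this equals
\[
\sum_x\bigl(\ch_2(f_x,\cF)-\ch_2(f_x,\cF')\bigr)\log\#k(x).
\]
The same computation for the determinants handles $c_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Fix $f$ and let $\overline\cE_n$ be the $n$-th reflexive tensor power of $\overline\cE$. Computing with $\cF^{\otimes n}$ and using Theorem~\ref{main1}(2), we get
\[
\frac{\widehat\Delta(\overline\cE_n)}{r^{2n}}=n\,\frac{\widehat\Delta(\overline\cE)}{r^2}.
\]
Modify $\cF^{\otimes n}$ along the exceptional fibres to a bundle $\cF_n$ that is $Z$-bounded over each $\cO^h_{X,x}$, as in Proposition~\ref{bounded}. These modifications descend to $Y$, because they are determined on infinitesimal neighbourhoods of the fibres. By Lemma~\ref{size} and boundedness of $\hat h-h$, the numbers $\Delta(f_x,\cF_n)/r^{2n}$ are bounded.

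A hermitian vector bundle on a regular projective arithmetic surface that is semistable on the generic fibre has $\widehat\Delta\ge0$ \cite{Mo}. This applies to $\overline\cF_n$, since tensor products preserve semistability in characteristic zero. So $n\widehat\Delta(\overline\cE)/r^2$ is bounded below independently of $n$, and therefore $\widehat\Delta(\overline\cE)\ge0$.
\end{proof}

\appendix
\section{Non-existence of intersection multiplicities on normal threefolds}

Let $k$ be an algebraically closed field. A \emph{germ} is the spectrum of a complete normal local $k$-algebra of dimension $3$, with residue field $k$ and regular punctured spectrum. Three Weil divisors on a germ \emph{meet properly} if no two share a component and their supports have at most the closed point in common. Then $D_2.D_3$ is a $1$-cycle, defined by intersecting on the punctured spectrum.

\begin{Theorem}\label{nogo}
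There is no assignment of a real number $T(D_1,D_2,D_3)$ to every properly meeting triple on every germ with the following properties.
\begin{enumerate}
\item $T$ is symmetric and additive in each variable.
\item $T(\dv\varphi,D_2,D_3)$ is the order of $\varphi$ on $D_2.D_3$ at the closed point.
\item Pullback by a finite surjective $k$-morphism of germs multiplies $T$ by its degree.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume that $T$ exists. Let $Y\to X$ be a projective birational morphism from a normal scheme to a germ, which is an isomorphism off the closed point and whose closed fibre is a curve. For divisors whose strict transforms are $\QQ$-Cartier, let $T_Y$ be the intersection number of these strict transforms.

The function $T_Y$ satisfies (1). It also satisfies (2), because a principal divisor has degree zero on the curves of the closed fibre. So $\tau_Y=T-T_Y$ vanishes when one entry is principal. Any divisor can be moved off finitely many points of the punctured spectrum. Hence $\tau_Y$ descends to a symmetric trilinear form on the classes that are $\QQ$-Cartier on $Y$.

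\emph{The quadric cone.} Let $Q$ be the germ of $2\times2$ matrices $(z_{ij})$ with zero determinant. Its two small resolutions $Q^+$ and $Q^-$ are the graphs of the maps to $\mathbb P^1$ given by the column space and the row space. The pullbacks of $\cO(1)$ have opposite classes $H$ and $-H$. Transposition exchanges the two resolutions, so (3) gives
\[
\tau_{Q^+}(H^3)+\tau_{Q^-}(H^3)=0 .
\]

\emph{The pentagon.} Let $X$ be the germ at the fixed point of the affine toric threefold defined by the cone over the pentagon with vertices
\[
(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (0,-1).
\]
Its edges are primitive, so the singularity is isolated. The five triangulations by diagonals give five morphisms $Y\to X$ as above, on which all toric divisors are $\QQ$-Cartier. The toric classes span a real vector space of dimension $2$. In it, the nef cones of the five models are the maximal cones of a complete fan, the secondary fan of the pentagon \cite[Chapter 7]{GKZ}.

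Let $D$ be a nonzero integral class in this space. Suppose that $D$ is nef on a model $Y^+$ and $-D$ is nef on a model $Y^-$. We claim that
\begin{equation}\label{opposite}
\tau_{Y^+}(D^3)+\tau_{Y^-}(D^3)=0 .
\end{equation}
Replacing $D$ by a multiple, we may assume that $\pm D$ is a globally generated line bundle on $Y^\pm$. The closed fibres are curves, so these bundles are generated by two sections $s_0,s_1$ and $t_0,t_1$, respectively. The functions $z_{ij}=s_it_j$ have no common zero on the punctured spectrum. They vanish at the closed point, since $D$ is not principal. So they define a finite surjective morphism $\varphi:X\to Q$ with $\varphi^*H=D$, which lifts to morphisms $Y^\pm\to Q^\pm$. The projection formula and (3) give $\tau_{Y^\pm}(D^3)=\deg\varphi\cdot\tau_{Q^\pm}(H^3)$. This proves \eqref{opposite}.

The fan has five rays. As five is odd, the opposite of some ray lies in the interior of the nef cone of a model $Y_3$. Let $Y_1$ and $Y_2$ be the two models adjacent to that ray. For $i=1,2$, equation \eqref{opposite} shows that $\tau_{Y_i}(D^3)=-\tau_{Y_3}(D^3)$ for all integral $D$ in a nonempty open cone. Both sides are cubic polynomials, so $\tau_{Y_1}=-\tau_{Y_3}=\tau_{Y_2}$ on toric classes. Thus $T_{Y_1}=T_{Y_2}$ on triples of toric divisors.

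Now take a triangle that occurs in the triangulation of $Y_1$ but not in that of $Y_2$. The corresponding three toric divisors have positive intersection number on $Y_1$ and empty intersection on $Y_2$. This is a contradiction.
\end{proof}

\end{document}
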